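# One sample per mode suffices: collective Monte Carlo in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interacting-particle samplers are designed to learn the relative weights of the modes of a target once the population has reached every mode. Existing guarantees hold in the mean-field limit or for exponentially many particles. We construct a collective Metropolis–Hastings sampler that does this in polynomial time. Given only evaluations of a mixture of $k$ well-conditioned log-concave densities, and one unlabelled sample from each component, it samples the mixture to accuracy $\varepsilon$ at cost polynomial in $d$, $k$ and $\log(1/\varepsilon)$. No separation, common shape or knowledge of the weights is needed. We also prove two exponential lower bounds: the samples cannot be replaced by the locations of the modes, and log-concavity cannot be replaced by a log-Sobolev inequality.

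## 1. Introduction

Clarté, Diez and Feydy [CDF] introduced *Collective Monte Carlo*. Each particle makes a Metropolis–Hastings move with proposal $\int K(z,\cdot)\,\mu(dz)$, where $\mu$ is the empirical measure of the population. Their guiding claim is that such a sampler converges quickly "as soon as the distribution carries weight in every mode". They prove geometric convergence in the mean-field limit, at a rate governed by $\inf\mu_0/\pi$. With $N$ particles, their error bound contains a term $N^{-1/d}e^{Ct}$, and their experiments stop at $d=13$.

The obstacle is that the acceptance ratio needs the density of the population. We ask whether this obstacle is real: **can a population that covers every mode, with the wrong weights, be turned into a correct sampler in polynomial time?**

### Previous results

- Birth–death dynamics [LLN, LSW] and teleporting walkers [LWZ] also have barrier-independent rates in the mean-field limit. Their implementations again rely on kernel density estimates.
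- Without advice, tempering samples mixtures of translates of a single strongly log-concave density. Perturbed mixtures of two Gaussians with different covariances already need exponentially many queries [GLR].
- A mixture of $k$ rapidly mixing components can be sampled given $\tilde O(k/\varepsilon^2)$ samples from the mixture itself [KLV]. There the advice already has the right weights.
- The most general result I know with wrong weights is due to Lee and Santana-Gijzen [LS]. They assume that each component keeps a fraction $c_{\rm tilt}$ of the mass under every tilt towards its warm start. Their cost is polynomial in $1/c_{\rm tilt}$ and $1/\varepsilon$. The constant $c_{\rm tilt}$ is at most the smallest weight. For $\frac12N(0,I)+\frac12N(0,2I)$ with Gaussian tilts it is $e^{-\Omega(d)}$, whether the warm starts are modes or typical samples.

Estimating mode weights in high dimension is described as an open challenge in [GNG]. See [Mon] for a recent method based on density estimation.

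### New results

Let
$$f=\sum_{i=1}^k e^{-V_i},\qquad Z=\int f,\qquad \pi=f/Z=\sum_{i=1}^k w_i\pi_i,\qquad w=\min_iw_i ,$$
where $\pi_i\propto e^{-V_i}$. The algorithm can evaluate $f$, but not its summands. We consider two settings.

**(I)** On $\mathbb R^d$, $\alpha_iI\preceq\nabla^2V_i\preceq\kappa\alpha_iI$ with $\alpha_i\in[R^{-2},R^2]$, and the minimiser of $V_i$ has norm at most $R$. Here $R\ge2$.

**(II)** On $[0,1]^d$, each $V_i$ is convex and $G$-Lipschitz, with $G\geq1$. In this case put $\kappa=1+dG^2$ and $R=2G$.

The algorithm is given the numerical parameters $k,\kappa,R,w$, and the parameter $M$ below. Cost counts evaluations of $f$ and real arithmetic operations.

**Theorem 1 (one sample per mode suffices).** Assume (I) or (II). Suppose we are given a random list of $N$ points that contains, in unknown positions, points $Y_1,\dots,Y_k$ with $\operatorname{Law}(Y_i)\le M\pi_i$. The joint law of the list is otherwise arbitrary. For $\varepsilon,\delta\in(0,1)$ there is an algorithm of cost
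$$\operatorname{poly}\big(d,\,k,\,N,\,\kappa,\,M/\delta,\,\log R,\,\log(1/w),\,\log(1/\varepsilon)\big)$$
such that, with probability at least $1-\delta$ over the list, its output law given the list is within $\varepsilon$ of $\pi$ in total variation.

At an additional factor $\operatorname{poly}(1/\varepsilon)$ in cost, $Z$ can be estimated to relative error $\varepsilon$ with probability at least $1-\delta$.

Thus $k$ points suffice to generate any number of independent, highly accurate samples. In setting (I), the distances between modes, their scales and their weights enter only logarithmically.

The sampler is a collective kernel. It yields a finite-population, uniform-in-time form of the claim of [CDF].

**Theorem 2 (finite populations).** Assume (II). Let $\pi^\circ\propto f$ on the grid of mesh $2^{-b}\le1/(10G\sqrt d)$. The interacting $N$-particle system of Section 3 leaves $(\pi^\circ)^{\otimes N}$ exactly invariant. If the initial particles are i.i.d. with law $\mu_0\ge m\pi^\circ$, then for all $t$
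$$\big\|\operatorname{Law}(X^1_t,\dots,X^N_t)-(\pi^\circ)^{\otimes N}\big\|_{\rm TV}\le k\,e^{-Nmw/2}+\exp\big(N(bd+G\sqrt d)-t/\Gamma\big).$$
Both $\Gamma$ and the cost of a step are $\operatorname{poly}(d,k,N,G,b)$.

This system differs from that of [CDF] in three ways. It uses a different kernel $K$, it updates one particle at a time, and it keeps a copy of the initial population in the proposal.

In the next two theorems, a query may return the value and all existing derivatives at a point. The constant $c>0$ is absolute, and $d$ is large.

**Theorem 3 (isoperimetry does not suffice).** Let $\mathcal F_d$ be the class of positive integrable $F$ on $\mathbb R^d$ such that $\nabla\log F$ is $Cd^4$-Lipschitz and $F/\int F$ has log-Sobolev constant at most $Cd^9$. Here $C$ is a suitable absolute constant. Allow an algorithm $e^{cd}$ queries to, and $e^{cd}$ exact samples from, each input function.

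(a) No such algorithm estimates $\int F$ within a factor $3/2$, with probability $2/3$, for all $F\in\mathcal F_d$.

(b) No such algorithm samples $\pi\propto F_1+F_2$ within total variation $1/5$ for all $F_1,F_2\in\mathcal F_d$, even if both weights are at least $1/5$.

In (b), the population $\mu_0=\frac12(\pi_1+\pi_2)$ satisfies $\frac12\le\mu_0/\pi\le3$. The idealised mean-field chain with proposal $\mu_t$ therefore converges at a dimension-free rate. Theorem 3 says that no particle scheme, kernel or learned density model can implement it on this class at subexponential cost.

**Theorem 4 (mode locations do not suffice).** Consider setting (I) with $d$ even, $k=2$, $\kappa=64$ and $R=4$. Every algorithm making $e^{cd}$ queries has total variation error at least $\frac12-o(1)$ on some instance. This holds even if it is told the mode, mean and weight of both components.

### Method

We run a local chain while freezing the bits of the state one at a time, as in self-reducibility [JVV]. The output is then the observation sequence of a hidden Markov model, so a particle filter [GSS, DM] estimates its probability without bias. The key point is that a mixture of $k$ components has at most $k$ slow directions, as used in [GLR, KLV]. By Bessel's inequality, this controls the error of the filter whatever the weights or overlaps.

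Inserting the estimate in a Metropolis ratio follows particle MCMC [ADH]. Estimating a sampler's output density by auxiliary inference also appears in [CM].

## 2. A proposal whose density can be estimated

In Sections 2 and 3, $\Omega=\{0,1\}^L$ and $\pi=f/Z>0$. Let $P$ be an irreducible $\pi$-reversible kernel with $P(x,x)\ge\frac12$.

The *cell* $[y]_l$ is the set of points that share their first $l$ bits with $y$. For a cell $v$, put
$$\mathcal E_v(\psi)=\tfrac12\sum_{x,y\in v}\pi(x)P(x,y)(\psi(x)-\psi(y))^2,\qquad \mathcal E=\mathcal E_\Omega .$$
We assume that $\pi=\sum_{i\le k}w_i\pi_i$ and that, for some $\gamma\in(0,1]$,
$$\mathcal E_v(\psi)\ge\gamma\sum_iw_i\min_{a\in\mathbb R}\sum_{x\in v}\pi_i(x)(\psi(x)-a)^2\quad\text{for all cells $v$ and all $\psi$.}\tag{H}$$

Let $P_l$ be $P$ with every move that changes one of the first $l$ bits replaced by holding. It is $\pi$-reversible and positive semidefinite.

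For a cell $v$ of level $l$, let $F_v$ be the span of the eigenfunctions of $I-P_l$ on $L^2(v,\pi)$ with eigenvalue less than $\gamma$. If $\psi$ is supported in $v$ and $\pi_i(\psi)=0$ for all $i$, then (H) gives $\mathcal E_v(\psi)\ge\gamma\,\pi(\psi^2)$. Hence
$$\dim F_v\le k.\tag{1}$$

Fix an integer $T$, and define the *freezing kernel*
$$K=Q_0Q_1\cdots Q_{L-1},\qquad Q_l=P_l^{\,T}.$$
Given a probability measure $\mu$, let $X_0\sim\mu$ and $X_{l+1}\sim Q_l(X_l,\cdot)$. Write $\mu_l$ for the law of $X_l$. Our proposal is $q=\mu K=\mu_L$.

**The filter.** Fix $y\in\Omega$ and an integer $n$. Start with $\eta_0=\mu$ and $a_0=1$. For $l=1,\dots,L$:

1. Draw $n$ independent points from $\eta_{l-1}Q_{l-1}$.
2. Keep those whose $l$-th bit is $y_l$, and let $\eta_l$ be their empirical measure.
3. Let $a_l$ be $a_{l-1}$ times the fraction kept.

If no point is kept, all remaining $a_l$ are zero. Return $\hat q(y)=a_L$. This costs at most $LnT$ steps of $P$.

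**The free filter.** Run the same procedure with no $y$ given. At step $l$, set $y_l$ equal to the $l$-th bit of a uniformly chosen point among the $n$. Return $y$ and $\hat q(y)$.

Each bit is chosen with probability equal to the fraction kept. So, if $\mathsf P_y$ is the law of the points $u$ drawn by the filter for $y$,
$$\text{the free filter produces }(y,u)\text{ with probability }\ \hat q(y;u)\,\mathsf P_y(u).\tag{2}$$

**Proposition 5.** Let $\mu\le W\pi$ and $\theta,\zeta\in(0,1)$. Suppose
$$T\ge\gamma^{-1}\log(3\cdot2^LW/\zeta),\qquad n\ge36kL/(\theta\zeta)^2.$$
Then
$$\sum_yq(y)\,\Pr\big(|\hat q(y)-q(y)|>\theta q(y)\big)\le\zeta .$$

*Proof.* Let $H=\{y:q(y)\ge\zeta2^{-L}/3\}$, so that $q(H^c)\le\zeta/3$. Put
$$\beta_l^y=Q_l\cdots Q_{L-1}\mathbf 1_{\{y\}}.$$
This is the probability that $X_L=y$ as a function of $X_l$. It vanishes outside $[y]_l$.

*Step 1: a rank bound.* We claim that for each cell $v$ of level $l$,
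$$\sum_{y\in v\cap H}\frac{\mu_l\big((\beta_l^y)^2\big)}{q(y)}\le k+1.\tag{3}$$
For $l=L$ the sum is at most $1$, so let $l<L$.

We have $\beta^y_l=Q_l\beta^y_{l+1}$, where $\beta^y_{l+1}$ takes values in $[0,1]$ and is supported in $v$. Thus $\beta_l^y$ is within $e^{-\gamma T}$ of $F_v$ in $L^2(\pi)$. Since every $Q_j$ preserves $\pi$, we have $\mu_l\le W\pi$. So the squared distance from $\beta_l^y$ to $F_v$ in $L^2(\mu_l)$ is at most $We^{-2\gamma T}$.

Let $(h_j)$ be an orthonormal basis of the image of $F_v$ in $L^2(\mu_l)$. By (1), it has at most $k$ elements. By Pythagoras and Cauchy–Schwarz,
$$\begin{aligned}\mu_l\big((\beta^y_l)^2\big)&\le\sum_j\big(\mathbb E[h_j(X_l)\mathbf 1_{X_L=y}]\big)^2+We^{-2\gamma T}\\&\le q(y)\sum_j\mathbb E[h_j(X_l)^2\mathbf 1_{X_L=y}]+We^{-2\gamma T}.\end{aligned}$$
Divide by $q(y)$ and sum over $y\in v\cap H$. The first terms total at most $k$. The second terms total at most $3\cdot4^LWe^{-2\gamma T}/\zeta\le1$. This proves (3).

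*Step 2: a martingale.* Fix $y$ and let $\nu_l=a_l\eta_l$. Given the past, the mean of $\nu_l$ is $\nu_{l-1}Q_{l-1}$ restricted to $[y]_l$. By induction, $\mathbb E\nu_l$ is $\mu_l$ restricted to $[y]_l$.

It also follows that $U_l=\nu_l(\beta^y_l)$ is a martingale, with $U_0=q(y)$ and $U_L=\hat q(y)$. Given the past, $U_l$ is $a_{l-1}$ times an average of $n$ independent values of $\beta_l^y$. Therefore
$$\operatorname{Var}(U_l\mid\text{past})\le\frac{a_{l-1}}n\,\nu_{l-1}Q_{l-1}\big((\beta^y_l)^2\big).$$
Let $A=3/\zeta$, and define
$$\Delta_y=\sum_{l=1}^L(U_l-U_{l-1})\,\mathbf 1\{a_{l-1}\le A\,q([y]_{l-1})\}.$$
Orthogonality of the increments gives
$$\mathbb E\Delta_y^2\le\frac An\sum_l q([y]_{l-1})\,\mu_l\big((\beta^y_l)^2\big).$$
Each cell has two children. So Chebyshev's inequality and (3) give
$$\sum_{y\in H}q(y)\Pr\big(|\Delta_y|>\theta q(y)\big)\le\frac{A}{n\theta^2}\cdot 2(k+1)L\le\frac\zeta3 .$$

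*Step 3: removing the cutoff.* Now draw $y\sim q$, revealing its bits only as the filter needs them. The fractions of points with $l$-th bit $0$ and $1$ sum to one. Hence $a_l/q([y]_l)$ is a nonnegative supermartingale starting at $1$.

The probability that it ever exceeds $A$ is at most $1/A=\zeta/3$. If it never does, then $\Delta_y=\hat q(y)-q(y)$. Adding the three error terms finishes the proof. ∎

## 3. The collective kernel has a polynomial spectral gap

Define a kernel $J_\mu$ as follows. From state $x$, run the filter for $x$ to get $\hat q(x)$. Independently, run the free filter to get $y$ and $\hat q(y)$. Move to $y$ with probability
$$\min\Big\{1,\ \frac{f(y)\,\hat q(x)}{f(x)\,\hat q(y)}\Big\}.$$
By (2), for $x\ne y$,
$$\pi(x)J_\mu(x,y)=\mathbb E\min\{\pi(x)\hat q(y),\ \pi(y)\hat q(x)\},\tag{4}$$
where the expectation is over independent ordinary filters for $x$ and $y$. This expression is symmetric, so $J_\mu$ is exactly $\pi$-reversible for every $\mu$. The kernel
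$$S_\mu=\tfrac12P+\tfrac14J_\mu+\tfrac14I$$
is therefore $\pi$-reversible and positive semidefinite.

**Theorem 6.** Assume (H). Fix $N,W\ge1$ and $\rho\in(0,1)$, and set
$$T=\lceil\gamma^{-1}\log(96\cdot2^LWN)\rceil,\qquad n=2^{18}kLN^2.$$
There are sets $\mathcal G_1,\dots,\mathcal G_k$ with $\pi_i(\mathcal G_i)\ge1-\rho$ and the following property. Take any list of at most $N$ points that meets every $\mathcal G_i$ and whose points all satisfy $\pi(z)\ge1/W$. If $\mu$ is its empirical measure, then $S_\mu$ has spectral gap at least
$$g=\frac{2^{-23}\rho^2}{k^4(L^2T+N)}.$$

The weights $w_i$ do not appear in this bound.

*Proof.* Note that $T\ge1/\gamma$.

*Step 1: the sets $\mathcal G_i$.* Let $e_1=1,e_2,\dots$ be an orthonormal eigenbasis of $F_\Omega$, with $(I-P)e_j=\lambda_je_j$. Irreducibility gives $\lambda_j>0$ for $j\ge2$. Put
$$D_i(y)=\sum_{j\ge2}\frac{(e_j(y)-\pi_i(e_j))^2}{\lambda_j}.$$

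We have $I-Q_l\preceq T(I-P_l)\preceq T(I-P)$. So, when $X_0\sim\pi$, every $\psi$ satisfies
$$\mathbb E(\psi(X_L)-\psi(X_0))^2\le L\sum_{l<L}2\langle\psi,(I-Q_l)\psi\rangle_\pi\le2L^2T\,\mathcal E(\psi).$$
Now draw $z\sim\pi_i$ and $y\sim K(z,\cdot)$. Since $w_i\pi_i\le\pi$, this bound and (H) give
$$w_i\,\mathbb E(\psi(y)-\pi_i(\psi))^2\le2w_i\operatorname{Var}_{\pi_i}\psi+4L^2T\,\mathcal E(\psi)\le6L^2T\,\mathcal E(\psi).$$
Taking $\psi=e_j$ and summing yields $\mathbb E[w_iD_i(y)]\le6kL^2T$.

Next, using Hilbert–Schmidt norms on $L^2(\pi)$,
$$\mathbb E\,\frac{w_iK(z,y)}{\pi(y)}\le\sum_{z,y}\frac{\pi(z)K(z,y)^2}{\pi(y)}=\|K\|_{\rm HS}^2\le\|Q_0\|_{\rm HS}^2\le k+2^Le^{-2\gamma T}\le2k .$$

Put $A_1=48kL^2T/\rho$ and $A_2=16k/\rho$. By Markov's inequality, with probability at least $1-\rho/4$ the pair $(z,y)$ satisfies
$$w_iD_i(y)\le A_1\qquad\text{and}\qquad w_iK(z,y)\le A_2\,\pi(y).\tag{5}$$
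Let $\mathcal G_i$ be the set of $z$ for which (5) holds with $K(z,\cdot)$-probability at least $3/4$. Then $\pi_i(\mathcal G_i)\ge1-\rho$. These sets do not depend on the list.

*Step 2: the filter recognises typical proposals.* Fix a list as in the statement. Then $\mu\le W\pi$. Define
$$s(y)=\Pr\big(\hat q(y)\ge\pi(y)/(32N)\big).$$
The set where $q<\pi/(16N)$ has $q$-mass at most $1/(16N)$. Apply Proposition 5 with $\theta=\frac12$ and $\zeta=1/(32N)$. It shows that the set where $\Pr(\hat q<q/2)>\frac12$ also has $q$-mass at most $1/(16N)$. Outside these two sets, $s\ge\frac12$.

Let $z\in\mathcal G_i$ belong to the list. Since $K(z,\cdot)\le Nq$, we have $K(z,\{s<\frac12\})\le\frac18$. Let $B_i$ be the set of $y$ that satisfy (5) and $s(y)\ge\frac12$. Then $K(z,B_i)\ge\frac12$, and (5) gives
$$\pi(B_i)\ge\frac{w_i}{2A_2}.\tag{6}$$

*Step 3: an inequality for all functions.* We claim that every $\psi$ satisfies
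$$\pi(\psi^2)\le\frac{k^2}\rho\Big(325L^2T\,\mathcal E(\psi)+256\,\pi(s\psi^2)\Big).\tag{7}$$
Write $\psi=\psi'+\psi''$ with $\psi'\in F_\Omega$ and $\psi''\perp F_\Omega$. Then $\pi(\psi''^2)\le\mathcal E(\psi)/\gamma$. Cauchy–Schwarz in the eigenbasis gives
$$(\psi'(y)-\pi_i(\psi'))^2\le D_i(y)\,\mathcal E(\psi).$$
For every $y$,
$$\pi_i(\psi)=\pi_i(\psi'')+\big(\pi_i(\psi')-\psi'(y)\big)-\psi''(y)+\psi(y).$$
Square this, multiply by $w_i$, and average over $y\sim\pi(\cdot\mid B_i)$. Using $w_i\pi_i\le\pi$, (5), (6) and $s\ge\frac12$ on $B_i$, we get
$$w_i\,\pi_i(\psi)^2\le4\Big[\frac{\mathcal E(\psi)}\gamma+A_1\mathcal E(\psi)+\frac{2A_2\mathcal E(\psi)}\gamma+4A_2\,\pi(s\psi^2)\Big].$$
By (H), $\pi(\psi^2)\le\mathcal E(\psi)/\gamma+\sum_iw_i\pi_i(\psi)^2$. Summing over $i$ proves (7).

*Step 4: the gap.* Taking $\psi=1$ in (7) gives
$$\pi(s)\ge p_0:=\frac{\rho}{256k^2}.\tag{8}$$
By (4), $\pi(x)J_\mu(x,y)\ge\pi(x)s(x)\pi(y)s(y)/(32N)$ for $x\neq y$. Given $\phi$, let $\psi=\phi-\pi(s\phi)/\pi(s)$. The Dirichlet form $\mathcal E_J$ of $J_\mu$ then satisfies
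$$\mathcal E_J(\phi)\ge\frac{\pi(s)\,\pi(s\psi^2)}{32N}.$$
Combining this with (7) and (8),
$$\operatorname{Var}_\pi\phi\le\pi(\psi^2)\le\frac{325k^2L^2T}\rho\,\mathcal E(\phi)+\frac{2^{21}Nk^4}{\rho^2}\,\mathcal E_J(\phi).$$
The Dirichlet form of $S_\mu$ is $\frac12\mathcal E+\frac14\mathcal E_J$, so the theorem follows. ∎

### The particle system

Let $z\in\Omega^N$ be the initial population and $x\in\Omega^N$ the current one. Choose an index $a$ uniformly. Let $\mu$ be the empirical measure of $z_1,\dots,z_N$ together with the $x_j$, $j\neq a$. Update $x_a$ by $S_\mu$. Use the parameters of Theorem 6 for lists of size $2N$, with $W=1/\min\pi$ and $\rho=\frac12$.

**Corollary 7.** Given $z$, this chain is $\pi^{\otimes N}$-reversible. If the $z_a$ are i.i.d. with law $\mu_0\ge m\pi$, its total variation distance from $\pi^{\otimes N}$ at time $t$ is at most
$$ke^{-Nmw/2}+W^{N/2}e^{-gt/N}.$$

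*Proof.* The measure $\mu$ does not depend on $x_a$. So the chain is reversible and positive semidefinite.

Each $z_a$ lies in $\mathcal G_i$ with probability at least $mw/2$. Hence $z$ meets every $\mathcal G_i$ except with probability at most $ke^{-Nmw/2}$.

When it does, Theorem 6 applies whatever the current positions are. The Dirichlet form of a function $\Phi$ on $\Omega^N$ is then at least
$$\frac gN\sum_a\mathbb E\operatorname{Var}_{x_a}\Phi\ge\frac gN\operatorname{Var}\Phi,$$
by the Efron–Stein inequality. The standard $L^2$ mixing bound concludes the proof. ∎

### The normalising constant

**Corollary 8.** For a list as in Theorem 6, $Z$ can be estimated to relative error $\varepsilon$, with failure probability $O(\delta)$, at cost $\operatorname{poly}(L,k,N,1/\gamma,1/\rho,\log W,1/\varepsilon,1/\delta)$.

*Proof.* Let $\tilde\pi$ be the law of $x\sim\pi$ together with a filter run for $x$. Let $\tilde q$ be the law of the free filter. We can sample $\tilde q$ exactly, and by Theorem 6 we can sample $\tilde\pi$ with exponentially small error.

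Put $r=\hat q(x)/f(x)$. By (2), $\tilde q=Zr\,\tilde\pi$, so $\mathbb E_{\tilde\pi}[Zr]=1$. By (8), $\tilde\pi(Zr\ge1/(32N))\ge p_0$.

Let $t$ be the largest of $j=\lceil p_0^{-1}\log(2/\delta)\rceil$ independent values of $r$ under $\tilde\pi$. With probability at least $1-2\delta$, we have $1/(32N)\le Zt\le j/\delta$. Moreover,
$$\mathbb E_{\tilde q}\min(1,t/r)=Zt\ \mathbb E_{\tilde\pi}\min(1,r/t).$$
Both expectations are means of $[0,1]$-valued variables, and both are at least $p_0\delta/(j(32N)^2)$. Polynomially many fresh samples estimate each to relative error $\varepsilon/4$. Their ratio, divided by $t$, estimates $Z$. ∎

## 4. Log-concave mixtures: proofs of Theorems 1 and 2

Let $\Lambda$ be a cube divided into $2^{bd}$ equal subcubes. Suppose that each $V_i$ oscillates by at most $\eta\le1/10$ on each subcube.

Identify the centres of the subcubes with $\{0,\dots,2^b-1\}^d$. Write each coordinate in binary, most significant bit first, and concatenate. This identifies the grid with $\{0,1\}^L$, where $L=bd$, and every cell is a box. Let $\pi^\circ=\sum_iw_i^\circ\pi_i^\circ$ be the mixture obtained by evaluating $f$ and its summands at the centres.

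Let $P$ hold with probability $\frac12$. Otherwise it picks a coordinate, a sign and $r\in\{0,\dots,b-1\}$ uniformly, and proposes to change that coordinate by $\pm2^r$. It accepts by the Metropolis rule for $\pi^\circ$, rejecting moves off the grid.

**Proposition 9.** This kernel satisfies (H) with $\gamma=1/(500\kappa db^2)$.

We need a one-dimensional lemma.

**Lemma 10.** Let $p>0$ be log-concave on an integer interval $I$ with $|I|\le2^b$. For a function $\psi$ on $I$, put
$$D(h)=\sum_{x,\,x+h\in I}\min(p(x),p(x+h))\,(\psi(x+h)-\psi(x))^2 .$$
Then
$$\min_a\sum_xp(x)(\psi(x)-a)^2\le31\,b\sum_{r<b}D(2^r).$$

*Proof.* Since $p$ is unimodal, Minkowski's inequality shows that $\sqrt D$ is subadditive. Binary expansion of $h$ then gives $D(h)\le D_*:=b\sum_{r<b}D(2^r)$ for every $h\ge1$.

Translate and rescale so that $\max p=p(0)=1$. The set $C=\{p\ge1/e\}$ is an interval containing $0$; let $\ell=|C|$. Each $x\in I$ is congruent modulo $\ell$ to a unique $c(x)\in C$.

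Fix $c\in C$, and write $p_j=p(c+j\ell)$ and $\psi_j=\psi(c+j\ell)$. Then $p_1<1/e\le p_0$. Since $\ell\notin C$, log-concavity gives $p_{j+1}/p_j\le p(\ell)<1/e$ for $j\ge1$. Consequently
$$\sqrt{p_j}\,|\psi_j-\psi_0|\le\sum_{i=1}^je^{-(j-i)/2}\sqrt{p_i}\,|\psi_i-\psi_{i-1}| .$$
The same holds to the left of $C$. By Young's convolution inequality and $(1-e^{-1/2})^{-2}<7$,
$$\sum_xp(x)\big(\psi(x)-\psi(c(x))\big)^2\le7D(\ell).$$

Each residue class has mass at most $1+2/(e-1)<3$. If $a$ is the unweighted mean of $\psi$ on $C$, then
$$\sum_{c\in C}(\psi(c)-a)^2=\frac1\ell\sum_{c<c'}(\psi(c)-\psi(c'))^2\le\frac e\ell\sum_{1\le h<\ell}D(h)\le eD_* .$$
Therefore $\sum p(\psi-a)^2\le(14+6e)D_*\le31D_*$. ∎

*Proof of Proposition 9.* We use a theorem of Ascolani, Lavenant and Zanella [ALZ, Theorem 3.1]. Suppose that $U_0$ is $\alpha$-strongly convex with $\kappa\alpha$-Lipschitz gradient, and that $U_1,\dots,U_d:\mathbb R\to\mathbb R$ are convex. Then the probability measure proportional to $\exp(-U_0(x)-\sum_jU_j(x_j))$ satisfies
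$$\operatorname{Ent}\phi\le\kappa\sum_j\mathbb E\operatorname{Ent}_j\phi\qquad(\phi\ge0).$$
The subscript $j$ means conditioning on all other coordinates. Linearising around constants gives, for bounded $\psi$,
$$\operatorname{Var}\psi\le\kappa\sum_j\mathbb E\operatorname{Var}_j\psi.\tag{9}$$
Take $U_j=t\operatorname{dist}(\cdot,I_j)$ for intervals $I_j$, and let $t\to\infty$. This shows that (9) holds for $e^{-U_0}$ restricted to any box.

Each term in (9) is an infimum of integrals of squares. So multiplying the density by a function with values in $[a^{-1},a]$ multiplies the constant by at most $a^2$.

In setting (I), take $U_0=V_i$. In setting (II), extend $V_i$ to a convex $G$-Lipschitz function on $\mathbb R^d$, and take
$$U_0(x)=\min_y\Big(V_i(y)+\frac{G^2}2|x-y|^2\Big)+\frac{|x|^2}{2d}.$$
This has condition number at most $1+dG^2=\kappa$, and $|U_0-V_i|\le\frac12$ on the cube.

In both settings, we then pass to the density that is constant on subcubes. It follows that $\pi_i^\circ$, restricted to any cell, satisfies (9) with constant $e^{1+2\eta}\kappa\le4\kappa$.

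The conditional laws of $\pi_i^\circ$ along coordinate lines are log-concave. So Lemma 10 gives
$$\min_a\sum_{x\in v}\pi^\circ_i(x)(\psi(x)-a)^2\le124\kappa b\sum_{\{x,y\}}\min(\pi_i^\circ(x),\pi^\circ_i(y))\,(\psi(x)-\psi(y))^2 .$$
The sum is over pairs in $v$ that differ by a power of two in a single coordinate.

The form $\mathcal E_v(\psi)$ is $1/(4db)$ times the same sum with $\pi^\circ$ in place of $\pi^\circ_i$. Finally,
$$\min(\pi^\circ(x),\pi^\circ(y))\ge\sum_iw_i^\circ\min(\pi^\circ_i(x),\pi^\circ_i(y)).$$
Together these prove (H). ∎

**Proof of Theorem 2.** Take $\Lambda=[0,1]^d$. Then $\min\pi^\circ\ge2^{-bd}e^{-G\sqrt d}$, and Proposition 9 applies.

The grid weights satisfy $w_i^\circ\ge e^{-1/5}w\ge\frac23w$. Run the proof of Corollary 7 with $\rho=\frac14$ in place of $\frac12$; this changes $g$ by a constant and does not change the algorithm. Each initial particle lies in $\mathcal G_i$ with probability at least $\frac34mw_i^\circ\ge mw/2$. The stated bound follows with $\Gamma=N/g$. ∎

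**Proof of Theorem 1.** Put $\eta=\frac1{10}\min(\varepsilon,\delta/(kM))$.

*Discretisation.* In setting (II), let $\Lambda=[0,1]^d$. In setting (I), let $\Lambda=[-D,D]^d$ with $D=R(1+\sqrt{d/\eta})$. If $x_i^*$ minimises $V_i$, integration by parts gives $\mathbb E_{\pi_i}|X-x_i^*|^2\le d/\alpha_i$. Hence $\pi_i(\Lambda^c)\le\eta$. Also $|\nabla V_i|\le\kappa R^2(D\sqrt d+R)$ on $\Lambda$.

In both settings, some $b=O(\log(\kappa dR/\eta))$ makes all oscillations at most $\eta$. Then:

- $w_i^\circ\ge w/2$;
- the $\pi_i$-mass of the subcube of $x$ is at most $2\pi_i^\circ(x)$;
- $\pi^\circ$, spread uniformly over subcubes, is within $4\eta\le\varepsilon/2$ of $\pi$.

*The algorithm.* Set
$$\rho=\frac{\delta}{6kM},\qquad\tau=\frac{\delta w\,2^{-L}}{12kM},\qquad W=\tau^{-2}.$$
Discard the list points outside $\Lambda$, and round the others to the grid. Then discard those at which $f$ is less than $\tau$ times its largest value on the rounded list. Let $\mu$ be the empirical measure of the remaining points.

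Starting from any remaining point, run $S_\mu$ for $\lceil g^{-1}\log(2W/\varepsilon)\rceil$ steps. Output a uniform point of the final subcube. If no point remains, output anything.

*Correctness.* Write $Y_i^\circ$ for the rounding of $Y_i$. Since $\pi_i^\circ\le2\pi^\circ/w$, the probability that $Y_i\notin\Lambda$, or $Y_i^\circ\notin\mathcal G_i$, or $\pi^\circ(Y_i^\circ)<\tau$, is at most
$$M\eta+2M\rho+4M2^L\tau/w\le\delta/k.$$
Suppose that none of these events occurs for any $i$. Then every $Y_i^\circ$ survives the discarding, and every survivor has $\pi^\circ$-mass at least $\tau^2=1/W$.

By Theorem 6 and Proposition 9, the final state is within $\varepsilon/2$ of $\pi^\circ$. The quantities $L$, $T$, $n$, $1/g$ and $\log W$ are all polynomial in the stated parameters.

For $Z$, apply Corollary 8 on the grid and multiply by the volume of a subcube. This adds relative error $O(\eta)$. Rescaling $\varepsilon$ and $\delta$ by constants completes the proof. ∎

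## 5. Proof of Theorem 3

We hide an expander graph in $\mathbb R^d$. A random walk on it mixes quickly, but its size cannot be detected before some vertex is found twice. This birthday obstruction is familiar from property testing [GR]. Notation in this section is local.

### Construction

Let $c_0=10^{-5}$, $n_0=\lceil e^{c_0d}\rceil$ and $n\in\{n_0,3n_0\}$. Put $R=d^2$, $r=R/20$ and $S=2R$.

Take independent uniform permutations $\sigma_1,\sigma_2$ of $[n]$. Form the 4-regular multigraph with edges $(u,\sigma_j(u))$. Give its vertices independent uniform positions $a_u$ on the sphere of radius $R$. Add a vertex $0$ at $a_0=0$, and a *root edge* $(0,1)$.

With probability $1-o(1)$, both of the following hold.

- **Expansion.** The second adjacency eigenvalue of the 4-regular graph is at most $2\sqrt3+0.1<4$. This is Friedman's theorem [Fri].
- **Near-orthogonality.** $|\langle a_u,a_v\rangle|\le R^2/128$ for all $u\ne v$. This follows by a union bound from the cap estimate $\Pr(\langle a_u,e\rangle\ge tR)\le e^{-dt^2/2}$, for unit vectors $e$.

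On each edge $(u,v)$, place the $S+1$ *centres* $a_u+\frac jS(a_v-a_u)$, $0\le j\le S$. Centres are counted with multiplicity. Consecutive centres are at distance at most $1$.

Let $\varphi$ be the standard Gaussian density. Let $H(t)=t^2/2$ for $t\le d$, and $H(t)=dt-d^2/2$ for $t>d$. Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
$$g(x)=\varphi(0)\,e^{-H(|x|)-|x|^2/(2R^2)},\qquad F(x)=g(x)+\sum_c\chi\big(|x-c|/r\big)\,\varphi(x-c).$$
Then $\|g-\varphi\|_{L^1}\to0$, and
$$\int F=(2+o(1))\,n(S+1).\tag{10}$$

### The function $F$ belongs to $\mathcal F_d$

Let $\bar F=g+\sum_c\varphi(\cdot-c)$. If $t=|x-c|\ge r$, then $|x|\le21t$. So, for large $d$,
$$\frac{\varphi(x-c)}{g(x)}\le\exp\Big(-\frac{t^2}2+21dt+\frac{221t^2}{R^2}\Big)\le e^{-r^2/4}.$$
There are at most $e^d$ centres. Hence $F\le\bar F\le2F$.

*Smoothness.* On $|x|\le2R$, the gradient and Hessian of each summand of $F$ are bounded by $O(R)$ and $O(R^2)$ times the corresponding summand of $\bar F$. For $g$, the Hessian bound holds almost everywhere. On $|x|>1.1R$ we have $F=g$. Thus $\nabla\log F$ is $O(R^2)=O(d^4)$-Lipschitz.

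*Poincaré inequality.* Let $\bar\pi\propto\bar F$. It is a mixture whose components have weights comparable to one another. By the Bakry–Émery criterion, each component has Poincaré and log-Sobolev constants $O(R^2)$.

For a test function $h$, let $m_c$ and $v_c$ be its mean and variance under component $c$. If two components have total variation distance at most $\frac12$, integrating against the minimum of their densities gives
$$(m_c-m_{c'})^2\le4(v_c+v_{c'}).$$
This applies to consecutive centres. It also applies to the component $g$ and the centre at the origin.

Hence any two centres on an edge $e$ satisfy $(m_c-m_{c'})^2\le8S\sum_{c''\in e}v_{c''}$. Let $\bar m$ be the average of $m_{a_u}$ over $u\in[n]$. Expansion gives
$$\sum_{u\in[n]}(m_{a_u}-\bar m)^2=O(S)\sum_cv_c.$$
Now compare each centre with an endpoint of its edge in $[n]$, and compare $g$ with the origin. Degrees are bounded, so, summing over all components,
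$$\sum_c(m_c-\bar m)^2=O(S^2)\sum_cv_c .$$
By the law of total variance, $\bar\pi$ has Poincaré constant $O(S^2R^2)=O(d^8)$.

*Log-Sobolev inequality.* Every mixture weight is at least $e^{-O(d)}$. Splitting entropy into its parts within and between components gives
$$\operatorname{Ent}_{\bar\pi}(h^2)\le O(R^2)\,\bar\pi(|\nabla h|^2)+O(d)\,\bar\pi(h^2).$$
Rothaus's lemma says that such an inequality with constants $A,B$, together with a Poincaré constant $C_P$, gives a log-Sobolev inequality with constant $A+(B+2)C_P$. Here that constant is $O(d^9)$. The Holley–Stroock perturbation lemma transfers it to $F$, at the cost of a factor $2$. These standard facts are in [BGL, Chapter 5].

### The size $n$ is hidden

Say that $x$ *touches* $u\in[n]$ if $|x|\le2R$ and $\langle x,a_u\rangle\ge R^2/4$. We need three facts; the last two use near-orthogonality.

1. A point independent of $a_u$ touches $u$ with probability at most $e^{-d/128}$, by the cap estimate.
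2. A point touches at most $128$ vertices. Indeed, if it touches $j$ of them, summing the inner products gives $jR^2/4\le2R^2\sqrt{j+j^2/128}$.
3. If $x$ is within $2r$ of a centre on a non-root edge, then $x$ touches an endpoint of that edge. Indeed, for the nearer endpoint $u$, we have $\langle x,a_u\rangle\ge R^2(\frac12-\frac1{256}-\frac1{10})\geq R^2/4$.

Consider an algorithm making $Q\le2e^{c_0d/3}$ queries and sample requests. We answer it with a simulator that keeps a set of *known* vertices, with their positions, and a set of known edges. Initially it knows vertex $1$ and the root edge. To *open* a known vertex $u$ is to expose $\sigma_1^{\pm1}(u)$ and $\sigma_2^{\pm1}(u)$, with their positions and the corresponding edges.

- On a query $x$, the simulator opens the known vertices that $x$ touches, up to the first $128$ in order of discovery. It answers using $g$ and the centres on known edges only.
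- On a sample request, it exposes and opens a uniform vertex $u$. It picks a uniform $j\in\{1,2\}$ and a uniform centre on $(u,\sigma_j(u))$. It returns a sample from the truncated Gaussian at that centre.

Assume near-orthogonality. By facts 2 and 3, the answer to a query is correct unless the query touches an unknown vertex. Without any conditioning, the positions of unknown vertices are independent of the simulated transcript. So by fact 1, some query touches an unknown vertex with probability at most $Qne^{-d/128}=o(1)$.

Each simulated sample omits only $g$ and the root edge. It can therefore be coupled with a true sample with error $O(1/n)$. Hence the simulated and true transcripts agree with probability $1-o(1)$.

The simulator makes $O(Q)$ exposures. Each is uniform among at least $n-O(Q)$ candidates, of which $O(Q)$ are known. So, except with probability $O(Q^2/n)=o(1)$, each exposure produces a new vertex with a fresh uniform position. The process in which this always happens does not depend on $n$.

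It follows that the transcripts for $n=n_0$ and $n=3n_0$ are within $o(1)$ in total variation.

**Part (a).** By (10), the two integrals differ by a factor $3+o(1)>(3/2)^2$. A successful estimator would distinguish the two cases with constant advantage, which is impossible.

**Part (b).** Take independent copies with sizes $(n_0,3n_0)$ or $(3n_0,n_0)$. Translate them by $+4R$ and $-4R$ in the first coordinate, and simulate each separately. The mass $\pi(x_1>0)$ is $\frac14+o(1)$ in the first case and $\frac34+o(1)$ in the second. A sampler with error $\frac15$ would distinguish the cases with advantage $\frac1{10}-o(1)$, which is again impossible. ∎

## 6. Proof of Theorem 4

This is a variant of the hidden-component construction of [GLR]. We hide the shape of a component instead of its location.

Let $U$ be a uniformly random subspace of dimension $d/2$, and let $a(x)$ be the squared norm of the projection of $x$ onto $U$. Let $f_1$ be the standard Gaussian density. Let $f_2$ be the centred Gaussian density with precision $4$ on $U$ and $1/16$ on $U^\perp$. Then
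$$\frac{f_2}{f_1}=2^{-d/2}\exp\Big(-\frac{63a(x)-15|x|^2}{32}\Big).$$

Put $u(x)=(a(x)+1)/(|x|^2+1)$. Its gradient and Hessian are bounded by absolute constants. Fix a smooth $\chi$ with values in $[0,1]$, equal to $0$ below $\frac14$ and to $1$ above $\frac13$.

Where $u\ge\frac14$, we have $f_2/f_1\le5\cdot2^{-d/2}e^{-3|x|^2/128}$. So $\omega=\chi(u)f_2/f_1$ and its first two derivatives are $O(2^{-d/2})$, uniformly in $x$.

For large $d$, the potential of $(1-\omega)f_1$ therefore has Hessian between $\frac12I$ and $2I$. Thus
$$f=(1-\omega)f_1+f_2$$
satisfies (I) with $\kappa=64$ and $R=4$. Both components are even, so their modes and means are $0$. Their weights are $\frac12+o(1)$ and do not depend on $U$.

Let $B=\{u\le\frac13\}$. On the open set $B^c$ we have $f=f_1$. Under $f_2$, the value of $u$ converges in probability to $1/65$, so $\pi(B)\ge\frac12-o(1)$.

For each fixed $x$, concentration of random projections gives $\Pr_U(x\in B)\le e^{-c'd}$ for an absolute $c'>0$. Run the algorithm with answers from $f_1$. Its queries and output are then independent of $U$. If it makes at most $e^{c'd/2}$ queries, then with probability $1-o(1)$ neither a query nor the output lies in $B$. In that event, the run with the true oracle is identical.

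So for some $U$ the output lies in $B$ with probability $o(1)$, while $\pi(B)\ge\frac12-o(1)$. ∎

## 7. Scope

The polynomial in Theorem 1 is not optimised. With the other parameters fixed, it is of order $\kappa^2d^9$ up to logarithms, so the result concerns complexity rather than practical speed. Components with hard boundaries other than boxes, such as uniform measures on general convex bodies, are not covered.

Theorem 6 uses convexity nowhere. It applies to any discrete model satisfying (H).

## References

- [ADH] C. Andrieu, A. Doucet, R. Holenstein. Particle Markov chain Monte Carlo methods. *J. R. Stat. Soc. B* 72 (2010).
- [ALZ] F. Ascolani, H. Lavenant, G. Zanella. Entropy contraction of the Gibbs sampler under log-concavity. arXiv:2410.00858.
- [BGL] D. Bakry, I. Gentil, M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators*. Springer, 2014.
- [CDF] G. Clarté, A. Diez, J. Feydy. Collective proposal distributions for nonlinear MCMC samplers: mean-field theory and fast implementation. arXiv:1909.08988.
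- [CM] M. Cusumano-Towner, V. Mansinghka. AIDE: an algorithm for measuring the accuracy of probabilistic inference algorithms. NeurIPS 2017.
- [DM] P. Del Moral. *Feynman–Kac Formulae*. Springer, 2004.
- [Fri] J. Friedman. A proof of Alon's second eigenvalue conjecture and related problems. *Mem. Amer. Math. Soc.* 195 (2008).
- [GLR] R. Ge, H. Lee, A. Risteski. Beyond log-concavity, NeurIPS 2018; and Simulated tempering Langevin Monte Carlo II, arXiv:1812.00793.
- [GNG] L. Grenioux, M. Noble, M. Gabrié. Improving the evaluation of samplers on multi-modal targets. arXiv:2504.08916.
- [GR] O. Goldreich, D. Ron. Property testing in bounded degree graphs. *Algorithmica* 32 (2002).
- [GSS] N. Gordon, D. Salmond, A. Smith. Novel approach to nonlinear/non-Gaussian Bayesian state estimation. *IEE Proc. F* 140 (1993).
- [JVV] M. Jerrum, L. Valiant, V. Vazirani. Random generation of combinatorial structures from a uniform distribution. *Theoret. Comput. Sci.* 43 (1986).
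- [KLV] F. Koehler, H. Lee, T.-D. Vuong. Efficiently learning and sampling multimodal distributions with data-based initialization. arXiv:2411.09117.
- [LLN] Y. Lu, J. Lu, J. Nolen. Accelerating Langevin sampling with birth-death. arXiv:1905.09863.
- [LS] H. Lee, M. Santana-Gijzen. Sampling from multimodal distributions with warm starts: non-asymptotic bounds for the Reweighted Annealed Leap-Point Sampler. arXiv:2512.17977.
- [LSW] Y. Lu, D. Slepčev, L. Wang. Birth–death dynamics for sampling: global convergence, approximations and their asymptotics. *Nonlinearity* 36 (2023).
- [LWZ] M. Lindsey, J. Weare, A. Zhang. Ensemble Markov chain Monte Carlo with teleporting walkers. *SIAM/ASA J. Uncertain. Quantif.* 10 (2022).
- [Mon] P. Monmarché. General-purpose post-sampling reweighting method for multimodal target measures. arXiv:2602.12027.
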